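\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathcal{C}}
\def\h{\mathcal{H}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\e{\epsilon}

\begin{document}
\title[A short proof of the threshold for $\C_4^3$-tiling]
{A short proof of the minimum vertex degree threshold for $\C_4^3$-tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C_4^3$ be the 3-uniform hypergraph formed by two triples with two common
vertices. Han and Zhao, and independently Czygrinow, determined the minimum
vertex degree that forces a perfect $\C_4^3$-tiling in a large 3-uniform
hypergraph. We give a short self-contained proof of this exact result. It uses
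only K\"onig's theorem and elementary counting, with no regularity lemma and no
earlier tiling lemma.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{3-graph} $\h=(V,E)$ is a set $V$ of vertices together with a family $E$
of 3-element subsets of $V$, called edges. The \emph{link graph} of a vertex $v$
consists of the pairs $xy$ with $vxy\in E$. Its number of edges is $\deg(v)$,
and $\delta_1(\h)$ is the smallest such degree. For $S\subseteq V$, we write
$\h[S]$ for the 3-graph induced on $S$ and $e(S)$ for its number of edges.

Let $\C=\C_4^3$ denote the 3-graph with four vertices and two edges. We call a
4-set a \emph{tile} if it spans a copy of $\C$, that is, if it contains at least
two edges. A \emph{tiling} is a family of disjoint tiles, and a set of vertices
is \emph{tileable} if it is the union of a tiling. Thus $\h$ has a
\emph{perfect $\C$-tiling} exactly when $V$ is tileable.

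The codegree threshold for perfect $\C$-tilings was found asymptotically by
K\"uhn and Osthus \cite{KO} and exactly by Czygrinow, DeBiasio and Nagle
\cite{CDN}. The vertex degree threshold is due to Han and Zhao \cite{HZ} and,
independently, to Czygrinow \cite{Czy}.\footnote{We know of \cite{Czy} through
\cite{HZZ} and have not seen the manuscript.} Its asymptotic value also follows
from later results on complete 3-partite 3-graphs, proved by Han, Zang and Zhao
\cite{HZZ} and recovered in a general framework by Lang \cite{Lang}. The purpose
of this paper is to give a short proof of the exact theorem.

\begin{theorem}[Main Result]\label{thm:main}
Let $n\in4\mathbb N$ be sufficiently large. Put $c(n)=1$ if $8$ divides $n$, and
$c(n)=-1/2$ if it does not. Every 3-graph $\h$ on $n$ vertices with
\begin{equation}\label{eq:deg}
\delta_1(\h)\ge\binom{n-1}2-\binom{\frac34n}2+\frac38n+c(n)
\end{equation}
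has a perfect $\C$-tiling.
\end{theorem}

For completeness we recall the construction from \cite{HZ} showing that the
bound is sharp.

\begin{proposition}\label{prop:sharp}
Theorem~\ref{thm:main} fails if the right side of \eqref{eq:deg} is lowered by
one.
\end{proposition}

\begin{proof}
Let $n=4k$, and recall that Steiner triple systems exist for all orders
congruent to $1$ modulo $6$. For even $k$, take one of order $3k+1$. For odd
$k$, take one of order $3k+4$ and delete the three vertices of an edge. In both
cases we get a 3-graph on $3k+1$ vertices with no tile and with all degrees equal
to $\frac32k+c(n)-1$. Add $k-1$ new vertices and all triples that meet them. The
minimum degree is now as required, and every tile contains a new vertex.
\end{proof}

Like Han and Zhao, we split the proof of Theorem~\ref{thm:main} into two cases.
We use the notion of extremality from \cite{HZ1}.

\begin{definition}
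A 3-graph on $n\in4\mathbb N$ vertices is $\e$-extremal if some set of $3n/4$
vertices spans at most $\e n^3$ edges.
\end{definition}

\begin{theorem}[Extremal Case]\label{thm:E}
Let $n\in4\mathbb N$ be sufficiently large. Every $10^{-8}$-extremal 3-graph on
$n$ vertices that satisfies \eqref{eq:deg} has a perfect $\C$-tiling.
\end{theorem}

\begin{theorem}[Nonextremal Case]\label{thm:NE}
Fix $0<\e<1$, put $\gamma=(\e/20)^2$, and let $n\in4\mathbb N$ be sufficiently
large. Every 3-graph $\h$ on $n$ vertices with
$\delta_1(\h)\ge(\frac7{32}-\gamma)n^2$ is $\e$-extremal or has a perfect
$\C$-tiling.
\end{theorem}

The right side of \eqref{eq:deg} equals $\frac7{32}n^2-\frac34n+1+c(n)$, which
is at least $\frac7{32}n^2-n$. Hence these two theorems, with $\e=10^{-8}$, give
Theorem~\ref{thm:main}. We deduce Theorem~\ref{thm:NE} from the next two lemmas
by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

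\begin{lemma}[Absorbing Lemma]\label{lem:A}
Fix $0<\theta\le1/20$ and $K\in\mathbb N$, and let $n$ be sufficiently large.
Every 3-graph $\h=(V,E)$ on $n$ vertices with $\delta_1(\h)\ge n^2/5$ has a set
$W$ of at most $\theta n$ vertices such that $W\cup U$ is tileable for all
$U\subseteq V\setminus W$ with $|U|\le K$ and $4\mid |U|$.
\end{lemma}

\begin{lemma}[$\C$-tiling Lemma]\label{lem:T}
Fix $\gamma>0$ and $K\in4\mathbb N$ with $K\ge8/\gamma$, and let
$n\in4\mathbb N$ be sufficiently large. Every 3-graph $\h$ on $n$ vertices with
$\delta_1(\h)\ge(\frac7{32}-\gamma)n^2$ has a tiling that misses fewer than $K$
vertices, or a vertex set $B$ with $|B|\ge(\frac34-10\sqrt\gamma)n$ and
$e(B)\le3n^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:NE}]
Fix $K\in4\mathbb N$ with $K\ge8/\gamma$. Since $\frac7{32}-\gamma>\frac15$,
Lemma~\ref{lem:A} with $\theta=\gamma$ gives a set $W$. The case $U=\emptyset$
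shows that $4$ divides $|W|$. The 3-graph $\h[V\setminus W]$ has minimum degree
at least $(\frac7{32}-2\gamma)n^2$, so Lemma~\ref{lem:T} applies to it with
$2\gamma$ in place of $\gamma$. If it has a tiling that misses fewer than $K$
vertices, then these vertices and $W$ form a tileable set, and we are done.
Otherwise there is a set $B$ with $e(B)\le3n^2$ and
\[
|B|\ge\tfrac34n-\gamma n-10\sqrt{2\gamma}\,n\ge\tfrac34n-\e n.
\]
By deleting vertices from $B$, or adding at most $\e n$ vertices to it, we obtain
a set of size $3n/4$ with at most $3n^2+\e n^3/2\le\e n^3$ edges.
\end{proof}

The outline so far follows \cite{HZ}. The savings are in its three ingredients.

\emph{Absorbing.} The absorbing lemma of \cite{HZ} rests on the strong hypergraph
regularity lemma and an extension lemma, while that of \cite{HZZ} uses a
lattice-based argument. We keep the five-vertex configuration of \cite{HZ} and
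the idea of reachability, due to Lo and Markstr\"om \cite{LM}, but obtain all
the configurations we need by counting closed walks of length four. As only
boundedly many vertices have to be absorbed, a few random absorbers suffice, and
they are disjoint with high probability.

\emph{Almost perfect tilings.} The tiling lemma used in \cite{HZ} is proved in
\cite{HZ1}. That proof classifies the link graphs of all uncovered vertices
between all pairs of tiles, and then assembles their vertex covers into one
global set. We borrow from it the use of K\"onig's theorem on two tiles and the
augmentations on two and three tiles. However, we work with a single auxiliary
graph and only with \emph{disjoint} pairs of tiles, so the covers never have to
be compared.

\emph{The extremal case.} In \cite{HZ} this case takes four tilings, the last of
which needs a second absorbing argument and the theorems of Dirac and Hall. We
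instead show by induction that, for small $l$, any $3n/4+l$ vertices contain $l$
disjoint tiles. One greedy step and an exchange argument of Daykin and
H\"aggkvist \cite{DH} then complete the tiling.

The following observation will be used twice.

\begin{fact}\label{fact:greedy}
In a 3-graph on at most $n$ vertices, let $Z$ be a set of vertices and let
$v\notin Z$. If $\deg(v)>(|Z|+\frac12)n$, then $v$ lies in a tile disjoint from
$Z$.
\end{fact}

\begin{proof}
More than $n/2$ edges of the link graph of $v$ avoid $Z$. Two of them share a
vertex, and their union forms a tile with $v$.
\end{proof}

Sections 2, 3 and 4 contain the proofs of Lemma~\ref{lem:A}, Lemma~\ref{lem:T}
and Theorem~\ref{thm:E}, respectively.

\section{Proof of Lemma \ref{lem:A}}

Let $\beta=(\theta/250)^4$. For $x,y\in V$, possibly equal, a \emph{bridge} from
$x$ to $y$ is an ordered triple $(a,u,b)$ such that $xau$, $aub$ and $uby$ are
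edges. A bridge forms a tile with $x$ unless it contains $x$, and likewise for
$y$. Call $x$ and $y$ \emph{close} if there are at least $\beta n^3$ bridges from
$x$ to $y$. Reversing bridges shows that this relation is symmetric. Let $X$ be
the set of vertices that are close to fewer than $3n/5$ vertices.

\begin{claim}\label{clm:X}
$|X|\le\theta n/5$.
\end{claim}

\begin{proof}
Let $fn^3$ be the number of ordered triples $(x,y,u)$ such that $xyu\in E$ and
$x,y$ are not close. For $u\in V$, let $F_u$ be the graph on $V$ formed by the
pairs $xy$ that occur with $u$ in this way. The mean of the average degrees of
the graphs $F_u$ is $fn$. By two applications of the Cauchy--Schwarz inequality,
a graph of average degree $d$ has at least $d^4$ closed walks of length four. So,
by convexity, the graphs $F_u$ have at least $f^4n^5$ such walks in total. If
$x,a,b,y,x$ is a walk in $F_u$, then $x,y$ are not close and $(a,u,b)$ is a
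bridge from $x$ to $y$. Therefore $f^4n^5\le n^2\cdot\beta n^3$, that is,
$f\le\theta/250$.

If $x\in X$, then at most $\frac12(3n/5)^2$ edges of the link graph of $x$ have
both ends close to $x$. Hence at least $n^2/5-9n^2/50=n^2/50$ of the triples
counted above begin with $x$. It follows that $|X|\le50fn\le\theta n/5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:A}]
An \emph{absorber} for $(x_1,\dots,x_4)\in(V\setminus X)^4$ is a tuple
$(y_i,z_i,S_i,T_i)_{i=1}^4$, regarded as an element of $V^{32}$, such that
\begin{itemize}
\item $z_1z_2z_3$ and $z_2z_3z_4$ are edges;
\item for each $i$, $S_i$ is a bridge from $x_i$ to $y_i$, and $T_i$ is a bridge
from $y_i$ to $z_i$.
\end{itemize}
If its 32 entries are distinct, then they are partitioned into the eight tiles
\begin{equation}\label{eq:off}
S_i\cup\{y_i\},\quad T_i\cup\{z_i\}\qquad(1\le i\le4).
\end{equation}
If, in addition, $x_1,\dots,x_4$ are four further vertices, then all 36 vertices
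are partitioned into the nine tiles
\begin{equation}\label{eq:on}
\{z_1,z_2,z_3,z_4\},\quad S_i\cup\{x_i\},\quad T_i\cup\{y_i\}\qquad(1\le i\le4).
\end{equation}

We count the absorbers for a given quadruple, allowing repeated entries. Since
$6|E|\ge2n^3/5$, the Cauchy--Schwarz inequality over the pairs $(z_2,z_3)$ gives
at least $(6|E|)^2/n^2\ge4n^4/25$ choices of $(z_1,\dots,z_4)$. By
Claim~\ref{clm:X}, at most $4|X|n^3\le n^4/25$ of them meet $X$, so at least
$n^4/10$ do not. For such a choice and each $i$, at least $n/5$ vertices $y_i$
are close to both $x_i$ and $z_i$. Each of the eight bridges can then be chosen
in at least $\beta n^3$ ways. Thus there are at least $\rho n^{32}$ absorbers,
where $\rho=\beta^8/(10\cdot5^4)$.

Choose $K$ batches, each of $s=\lceil n^{1/3}\rceil$ tuples from $V^{32}$, with
all entries uniform and independent. The probability that two of the $32Ks$
entries coincide is at most $(32Ks)^2/n$. The probability that some batch
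contains no absorber for some quadruple in $(V\setminus X)^4$ is at most
$Kn^4(1-\rho)^s$. Both bounds tend to $0$, so we may fix an outcome in which
neither event occurs. Discard the tuples that are not absorbers for any
quadruple, and tile the others as in \eqref{eq:off}.

Next, extend this tiling until it covers $X$, adding one tile at a time by
Fact~\ref{fact:greedy}. This is possible because we never use more than
$32Ks+4|X|\le\theta n$ vertices, and $n^2/5>(\theta n+\frac12)n$. Let $W$ be the
union of the resulting tiling.

A set $U$ as in the lemma is disjoint from $X$. Split it into quadruples, and
take an absorber for each quadruple from a different batch. Replacing
\eqref{eq:off} by \eqref{eq:on} in these absorbers gives a tiling whose union is
$W\cup U$.
\end{proof}

\section{Proof of Lemma \ref{lem:T}}

Suppose that every tiling misses at least $K$ vertices. Adding an edge to $\h$
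increases the maximum size of a tiling by at most one, and the complete 3-graph
on $V$ has a perfect $\C$-tiling. We may therefore add edges until a maximum
tiling $V_1,\dots,V_m$ misses a set $U$ of exactly $K$ vertices. It suffices to
find $B$ in this larger 3-graph, which we still call $\h$.

Let $G$ be the graph on $V\setminus U$ in which $xy$ is an edge if $xyu\in E$ for
at least 16 vertices $u\in U$. A greedy choice shows the following.
\begin{itemize}
\item[$(*)$] Any matching of at most eight edges in $G$ can be turned into a
tiling by adding two vertices of $U$ to each edge.
\end{itemize}
Summing the degrees of the vertices of $U$ gives
\[
K\left(\tfrac7{32}-\gamma\right)n^2\le Ke(G)+15\binom n2+K^2n,
\]
where the last term accounts for edges with at least two vertices in $U$. As
$K\ge8/\gamma$ and $n$ is large, we get $e(G)\ge(\frac7{32}-2\gamma)n^2$.

For $i\ne j$, let $G_{ij}$ be the bipartite subgraph of $G$ between $V_i$ and
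$V_j$. It has no three disjoint edges, since otherwise $(*)$ would replace two
tiles by three. K\"onig's theorem states that in a bipartite graph the maximum
size of a matching equals the minimum size of a vertex cover. So $G_{ij}$ has a
vertex cover of size two. Call the pair $\{i,j\}$ \emph{rich} if
$e(G_{ij})\ge7$.

\begin{claim}\label{clm:rich}
All but at most $3\gamma n^2$ pairs $\{i,j\}$ are rich.
\end{claim}

\begin{proof}
We have $e(G_{ij})\le8$, with equality only if two vertices of one tile are
adjacent to all four vertices of the other. In this case we say that the first
tile \emph{dominates} the second. If $V_i$ were dominated by two tiles, we could
match the four dominating vertices to the vertices of $V_i$, and $(*)$ would
replace three tiles by four. Hence at most $m$ pairs have $e(G_{ij})=8$. Let $p$
be the number of pairs that are not rich. Each $V_i$ contains at most six edges
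of $G$, and $m\le n/4$, so
\[
\left(\tfrac7{32}-2\gamma\right)n^2\le e(G)\le7\binom m2+m-p+6m
\le\tfrac7{32}n^2+2n-p.
\]
The claim follows because $n$ is large.
\end{proof}

Take a maximal family of disjoint rich pairs. If $t$ indices lie in none of these
pairs, then $\binom t2\le3\gamma n^2$ by Claim~\ref{clm:rich}, so
$t\le3\sqrt\gamma\,n$. For each pair $\{i,j\}$ in the family, call $V_i\cup V_j$
a \emph{block}, fix a vertex cover of $G_{ij}$ of size two, and put the other six
vertices of the block into $B$. Since $m=(n-K)/4$, we have
\[
|B|=3(m-t)\ge\left(\tfrac34-10\sqrt\gamma\right)n.
\]

\begin{claim}\label{clm:blocks}
No tile contained in $B$ meets four blocks.
\end{claim}

\begin{proof}
A vertex $v\in B$ of the block $V_i\cup V_j$ has at most two neighbors in
$G_{ij}$. Thus $G_{ij}-v$ has at least five edges. No single vertex covers them,
so two of them are disjoint by K\"onig's theorem. Consequently, if a tile
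$Q\subseteq B$ meets four blocks, then these blocks contain a matching of eight
edges of $G$ that avoids $Q$. Together with $Q$, the tiles given by $(*)$ replace
eight tiles by nine, a contradiction.
\end{proof}

It remains to bound $e(B)$. If $xyz$ and $xyz'$ are edges in $B$ that each meet
three blocks, then $z$ and $z'$ lie in the same block by Claim~\ref{clm:blocks}.
So every pair lies in at most six edges of this kind, and there are at most
$\frac63\binom n2\le n^2$ of them. Every other edge in $B$ contains one of the at
most $\binom62\frac n8\le2n$ pairs of $B$ that lie within a block. Hence
$e(B)\le3n^2$, which proves Lemma~\ref{lem:T}. \qed

\section{Proof of Theorem \ref{thm:E}}

Throughout this section $n=4k$, and $\h$ is a 3-graph on $n$ vertices that
satisfies \eqref{eq:deg}. In terms of
$\overline{\deg}(v)=\binom{n-1}2-\deg(v)$, this means that
\begin{equation}\label{eq:nondeg}
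\overline{\deg}(v)\le\binom{3k}2-\frac32k-c(n)\qquad\text{for all }v\in V.
\end{equation}
The precise value of $c(n)$ matters only in the case $l=1$ of the next lemma.
That case is \cite[Fact 4.1]{HZ}, whose argument we repeat. Induction by deleting
a vertex of large degree goes back to Erd\H os \cite{Erd}; see also \cite{GHSW}
for small $\C$-tilings under an edge condition.

\begin{lemma}\label{lem:l}
If $0\le l<k/32$, then every set $S$ of $3k+l$ vertices contains $l$ disjoint
tiles.
\end{lemma}

\begin{proof}
We use induction on $l$. The case $l=0$ is trivial, so let $l\ge1$ and suppose
that $S$ is a counterexample. By \eqref{eq:nondeg}, the degree $d(v)$ of a vertex
$v$ in $\h[S]$ satisfies
\begin{equation}\label{eq:dS}
d(v)\ge\binom{3k+l-1}2-\overline{\deg}(v)\ge3k(l-1)+\frac32k+c(n).
\end{equation}

If $l=1$, then each link graph in $\h[S]$ is a matching, so
$d(v)\le\lfloor3k/2\rfloor$. For even $k$ this contradicts \eqref{eq:dS}. For odd
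$k$ it forces $d(v)=(3k-1)/2$ for all $v\in S$. Then $6e(S)=(3k+1)(3k-1)$, which
is impossible modulo $3$.

Now let $l\ge2$. For every $v\in S$, the set $S\setminus\{v\}$ contains $l-1$
disjoint tiles by induction. No tile in $S$ avoids all of them, so
Fact~\ref{fact:greedy}, applied to $\h[S]$, gives $d(v)\le4ln=16kl$. Fix any
$l-1$ disjoint tiles in $S$, and let $Z$ be their union. Then at most
$64kl(l-1)$ edges of $\h[S]$ meet $Z$.

On the other hand, $S\setminus Z$ has at least $2k$ vertices and contains no
tile. So each of its vertices lies in at most $n/2=2k$ edges within
$S\setminus Z$. By \eqref{eq:dS}, each therefore lies in at least
$3k(l-1)-(k+1)/2\ge2k(l-1)$ edges of $\h[S]$ that meet $Z$. Such an edge has at
most two vertices outside $Z$. Hence $2k^2(l-1)\le64kl(l-1)$, contrary to
$l<k/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $\alpha=10^{-4}$, and partition $V$ into sets $A$ and $B$ with $|A|=k$,
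$|B|=3k$ and $e(B)\le\alpha^2n^3$. Call a triple \emph{crossing} if it has one
vertex in $A$ and two in $B$, and \emph{missing} if it is crossing but not an
edge. Let $\mu$ be the number of missing triples. By \eqref{eq:nondeg},
\[
3\left(\binom{3k}3-e(B)\right)+2\mu\le\sum_{v\in B}\overline{\deg}(v)
\le3k\binom{3k}2.
\]
Thus $2\mu\le3e(B)+3k(3k-1)$, and so $\mu\le2\alpha^2n^3$. Let $X$ be the set of
vertices that lie in more than $\alpha n^2$ missing triples. Then
$|X|\le6\alpha n<k/32$. We cover $V$ by three disjoint tilings $\Q$, $\R$ and
$\T$.

\medskip
\noindent\textbf{The tiling $\Q$.}
Let $l=|A\cap X|$. The set $B\cup X$ has $3k+l$ vertices, so by
Lemma~\ref{lem:l} it contains a tiling $\Q$ of size $l$.

\medskip
\noindent\textbf{The tiling $\R$.}
We cover the remaining vertices $x\in X$ one at a time, each by a tile that
consists of $x$ and a crossing edge disjoint from $X$. When we come to $x$, let
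$Z$ consist of $X$ and all vertices covered so far. Then
$|Z|\le|X|+4l+3|X|\le8|X|<n/200$. The link graph of $x$ has at least
\[
\frac7{32}n^2-n-\binom k2-|Z|n\ge\frac{n^2}6
\]
edges that avoid $Z$ and do not lie within $A$. Each of them is contained in at
least $k-|Z|\ge n/5$ crossing triples that avoid $Z$. A triple contains three
pairs, so we obtain at least $n^3/90>\mu$ distinct crossing triples in this way.
One of them is an edge of $\h$. As it contains an edge of the link graph of $x$,
it forms the required tile with $x$.

\medskip
\noindent\textbf{The tiling $\T$.}
Let $A'\subseteq A$ and $B'\subseteq B$ be the sets of vertices still uncovered.
Both are disjoint from $X$. The tiles of $\Q$ have no vertex in $A\setminus X$
and those of $\R$ have exactly one, so $A'$ has size $r=k-l-|\R|$. In total
$n-4l-4|\R|=4r$ vertices are uncovered, so $|B'|=3r$. Moreover,
$r\ge k-2|X|>n/5$.

By a \emph{quadruple} we now mean a set with one vertex in $A'$ and three in
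$B'$. If a quadruple is not a tile, then two of its three crossing triples are
missing, and these two triples cover it. Hence each vertex of $A'\cup B'$ lies in
at most $\alpha n^3$ quadruples that are not tiles.

We finish with the exchange argument of Daykin and H\"aggkvist \cite{DH}.
Partition $A'\cup B'$ into quadruples $Q_i=a_ib_ic_id_i$, $0\le i<r$, with
$a_i\in A'$, so that as many as possible are tiles. Suppose that one of them, say
$Q_0$, is not a tile. For distinct $i,j,h\in\{1,\dots,r-1\}$, the quadruples
\[
a_0b_ic_jd_h,\qquad a_hb_0c_id_j,\qquad a_jb_hc_0d_i,\qquad a_ib_jc_hd_0
\]
partition $Q_0\cup Q_i\cup Q_j\cup Q_h$. Each of the four contains a fixed vertex
of $Q_0$ and determines $(i,j,h)$, so it fails to be a tile for at most
$\alpha n^3$ choices of $(i,j,h)$. Since $4\alpha n^3<(r-1)(r-2)(r-3)$, some
choice makes all four of them tiles. This contradicts the choice of the
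partition. Thus the quadruples $Q_i$ form a tiling $\T$, and $\Q\cup\R\cup\T$ is
a perfect $\C$-tiling of $\h$.
\end{proof}

\end{document}
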